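# A direct proof of the hyperbolicity criterion for mapping tori of graph immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutanguha proved that the mapping torus of an immersion of a finite graph has word-hyperbolic fundamental group if and only if that group contains no $BS(1,d)$. We give a short, elementary proof of his theorem, including all four of its equivalent conditions. The linear isoperimetric inequality comes from counting edges in a reduced van Kampen diagram. The proof uses no combination theorem, annulus estimate or Hanna Neumann inequality.

## 1. Introduction

Let $\Gamma$ be a finite connected graph with $m\ge 1$ edges. Let $f:\Gamma\to\Gamma$ be an *immersion*, that is, a locally injective continuous map sending vertices to vertices. The condition on vertices is automatic when all valences are at least 3, as assumed in [Mu1]. Put
$$M_f=\Gamma\times[0,1]\,/\,(x,1)\sim(f(x),0),\qquad G=\pi_1(M_f).$$

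An edge path $\sigma$ is *reduced* if it does not backtrack, and $|\sigma|$ denotes its length. The map $f$ takes each reduced path to a reduced path that is at least as long. We use three notions from [Mu1].

- An *invariant loop* is a homotopically nontrivial loop $\sigma$ such that $f^k\sigma$ is freely homotopic to $\sigma^d$ for some $k,d\ge1$.
- The map $f$ is *hyperbolic* if there are $\lambda>1$ and $N\ge1$ such that $\lambda|f^N\sigma|\le\max(|\sigma|,|f^{2N}\sigma|)$ for every reduced closed path $\sigma$.
- The *pullbacks* of $f$ are $\Gamma_i=\{(x,y)\in\Gamma\times\Gamma: f^i(x)=f^i(y)\}$. For $i\ge1$ we put $Q_i=\Gamma_i\setminus\Gamma_{i-1}$. This is a finite graph (see §2).

**Theorem** (Mutanguha [Mu1, Theorem 6.7]). *The following are equivalent.*

1. *$G$ is word-hyperbolic.*
2. *$G$ contains no subgroup $BS(1,d)$ with $d\ge1$.*
3. *$f$ has no invariant loop.*
4. *$f$ is hyperbolic, and $Q_L$ is a (possibly empty) forest for some $L\ge1$.*

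In [Mu1] the last condition is written $\hat\Gamma_L=\emptyset$, where $\hat\Gamma_L$ is the core of $Q_L$.

### Previous results

Kapovich [Ka] proved the equivalence of (1)–(3) for immersions of a rose. Gautero [Ga] proved hyperbolicity without the combination theorem, for hyperbolic endomorphisms with malnormal image. The proof of the full theorem in [Mu1] uses W. Neumann's form of the Hanna Neumann inequality [Ne] to obtain (4). It then translates (4) into a statement about annuli, verifies the annuli flare condition in three cases, and applies the Bestvina–Feighn combination theorem [BF].

Mutanguha [Mu2] later extended (1)⇔(2) to all injective endomorphisms of finitely generated free groups, using relative immersions, Brinkmann's theorem [Br] and [BF]. Recent work on related groups also goes through combination theorems [Li, Aj, OA]. The simplest earlier proof of the theorem above that I know is the original one.

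### What is new

The theorem is Mutanguha's, and the contribution here is the proof.

The main new argument is the direct proof of (4)⇒(1) in §3. With suitable edge weights, the sum of "top minus bottom" over the faces of a reduced diagram controls its area. This sum cancels except on the boundary and along edges where two tops meet. Such edges lie near the boundary or near horizontal branch points, and Euler's formula bounds the number of branch points linearly. This count replaces Sections 4 and 5 and Theorem 6.4 of [Mu1], as well as the combination theorem itself.

The implication (3)⇒(4) also becomes simpler. The Hanna Neumann inequality is replaced by the fact that $\Gamma$ has finitely many pairs of vertices, and no invariant forest has to be collapsed.

Some ideas are borrowed. The periodicity argument that ends Lemma 2 is a shortened form of the one in [Mu1, Proposition 3.11]. The implication (2)⇒(3) is [Ka, Lemma 2.3]. Both are proved in full below. Corridors are a standard tool for diagrams over mapping tori (see [BG]), and the principle that expansion gives a linear isoperimetric inequality underlies [BF].

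Besides elementary properties of graphs, free groups and HNN extensions [LS, St], we quote only the following textbook facts.

- Every null-homotopic closed edge path in a combinatorial 2-complex bounds a reduced van Kampen diagram [LS, Chapter V].
- A finite connected 2-complex satisfying a linear isoperimetric inequality has word-hyperbolic fundamental group [BH, III.Γ.2]. This is the definition of word-hyperbolicity used in [Mu1].
- In a word-hyperbolic group, an infinite cyclic subgroup is undistorted and has finite index in its centralizer [BH, III.Γ.3.10].

## 2. Two lemmas on immersions

Call an edge $e$ *growing* if $|f^je|\to\infty$. The sequence $|f^je|$ is nondecreasing, so for every other edge it is bounded.

**Lemma 1.** *Suppose that $f$ has no invariant loop, or that $f$ is hyperbolic. Then the non-growing edges form a forest, and there is $N\ge1$ such that every reduced path $\sigma$ satisfies*
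$$|f^N\sigma|\ge 2|\sigma|-2m,\qquad\text{and}\qquad |f^N\sigma|\ge2|\sigma|\ \text{ if $\sigma$ is closed.}$$

*Proof.* Suppose that an immersed loop consists of non-growing edges. Its iterates have bounded length, so one of them, $\tau$, satisfies $f^k\tau=\tau$ for some $k\ge1$. Thus $\tau$ is an invariant loop. The sequence $|f^j\tau|$ is periodic and nondecreasing, hence constant, so $f$ is not hyperbolic either. This proves the first assertion.

Choose $N\ge 1$ with $|f^Ne|\ge6m$ for every growing edge $e$. Suppose $\sigma$ crosses growing edges $g$ times. The rest of $\sigma$ consists of at most $g+1$ reduced paths in the forest, so
$$|\sigma|\le g+(g+1)m\le(2g+1)m,\qquad |f^N\sigma|\ge6mg.$$
Both inequalities follow, since $g\ge1$ when $\sigma$ is closed and nontrivial. ∎

We next recall the basic structure of pullbacks. Subdivide the domain of $f^i$ at the preimages of the vertices. Then $\Gamma_i$ is a fibre product in the sense of Stallings [St]. It is a finite graph, and $(x,y)\mapsto f^i(x)$ is an immersion $\Gamma_i\to\Gamma$ that sends edges to edges.

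Since $f$ is locally injective, so are the two coordinate projections $\Gamma_i\to\Gamma$ and the maps
$$f^j\times f^j:Q_{i+j}\to Q_i.$$
For the same reason, the closed subset $\Gamma_{i-1}$ of $\Gamma_i$ is also open. Indeed, if $f^{i-1}(x)$ and $f^{i-1}(y)$ are close enough and have the same image under $f$, they are equal. Hence **$Q_i$ is a union of components of $\Gamma_i$.**

**Lemma 2.** *If $f$ has no invariant loop, then some $Q_L$ is a forest.*

*Proof.* Both coordinates of a branch point of $Q_i$ are vertices of $\Gamma$, because the projections are locally injective. There are finitely many pairs of vertices, and the $Q_i$ are pairwise disjoint. So some $Q_J$ has no branch point.

An immersed loop in $Q_J$ therefore winds around one of finitely many circle components. Also, only finitely many points of $Q_J$ have a vertex of $\Gamma$ as first coordinate. Consequently there is a finite set $\mathcal C$ of based immersed loops in $\Gamma$, none a proper power, with the following property: if an immersed loop in $Q_J$ starts at such a point, then its first coordinate is a positive power of a member of $\mathcal C$.

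Suppose that $Q_{J+j}$ contains a circle for every $j\ge1$. The first coordinate of this circle is an immersed loop $\sigma_j$ in $\Gamma$. By Lemma 1 we may choose its starting point so that it begins with a growing oriented edge $e_j$. Applying $f^j\times f^j$ shows that $f^j\sigma_j$ is a positive power of some $c_j\in\mathcal C$.

Some pair $(e,c)$ equals $(e_j,c_j)$ for infinitely many $j$. For these $j$, the path $f^je$ is a prefix of $c^\infty=ccc\cdots$. Put $r=|c|$, and choose two such indices $j<j+k$ with $|f^je|\ge r^2$. Then $c^r$ is a prefix of $f^je$. Hence $(f^kc)^r$ is a prefix of $f^{j+k}e$, and so of $c^\infty$. Its length is $r|f^kc|$, which gives
$$(f^kc)^r=c^{\,|f^kc|}.$$
Since $c$ is not a proper power in the free group $\pi_1(\Gamma)$, it follows that $f^kc=c^d$ for some $d\ge1$. So $c$ is an invariant loop, a contradiction. ∎

## 3. The linear isoperimetric inequality

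**Proposition 3.** *If condition (4) holds, then $M_f$ satisfies a linear isoperimetric inequality.*

*Proof.* Give $M_f$ its usual cell structure. It has the vertices and the *horizontal* edges of $\Gamma=\Gamma\times\{0\}$, a *vertical* edge for each vertex of $\Gamma$, and a rectangle $e\times[0,1]$ for each edge $e$. This rectangle has *bottom* $e$ and *top* $f(e)$.

Let $\ell:D\to M_f$ be a reduced van Kampen diagram with $A$ faces and boundary length $n$. Here *reduced* means that $\ell$ is locally injective away from the vertices. We will show that $A\le Cn$, where $C$ depends only on $f$. By treating the maximal discs in $D$ separately, we may assume that $D$ is a disc.

**Set-up.** Let $H=\ell^{-1}(\Gamma)$ be the graph formed by all vertices and horizontal edges of $D$. Write $\deg v$ for valence in $H$.

Cutting $D$ along $H$ leaves rectangles glued along vertical edges. These form a product $B\times[0,1]$, whose components are the usual corridors. Here $B$ is a compact 1-manifold, with one edge for each face of $D$ and one vertex for each vertical edge. Its endpoints correspond to the vertical edges of $\partial D$, so it has at most $n/2$ arc components.

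Let $b,u:B\to H$ be the maps that attach the bottom $B\times\{0\}$ and the top $B\times\{1\}$. Then $\ell(x,s)=(\ell b(x),s)$, and in particular
$$\ell u=f\ell b.$$
Because $D$ is reduced, the following hold.

- **(a)** The map $\ell b$ is locally injective. Hence so are $\ell u$, $b$ and $u$.
- **(b)** No edge of $H$ has a bottom on both sides.
- **(c)** If $x\ne x'$ and $u(x)=u(x')$ is not a vertex, then $\ell b(x)\ne\ell b(x')$.

Indeed, (a) is the local injectivity of $\ell$ on $B\times\{1/2\}$. A failure of (b) or (c) would give two vertical segments that leave the same non-vertex point and have the same image in $M_f$.

Call an interior edge of $H$ a *fold* if it has a top on both sides. By (b), every other interior edge of $H$ has a top on one side and a bottom on the other.

An interior vertex $v$ of $D$ equals $b(x)$ or $u(x)$ for some $x\notin\partial B$, so (a) gives $\deg v\ge2$. Call a point of $H$ *regular* if it is neither on $\partial D$ nor a vertex with $\deg v\ge3$. Near a regular point, $H$ is an arc with two sides. Thus:

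- **(d)** Over the regular points, $b\sqcup u:B\sqcup B\to H$ is a two-sheeted covering.

Let $S$ be the set of non-regular vertices. All distances below are measured in the 1-skeleton of $D$.

**Step 1. For each integer $R\ge0$, at most $13\cdot4^Rn$ edges are at distance at most $R$ from $S$.**

Counting cells gives $1=\chi(D)=\chi(H)-\chi(B)$. Since $\chi(B)\ge0$, we have $\chi(H)>0$. Regular vertices have degree 2, so
$$\sum_{v\in S}(\deg v-2)=-2\chi(H)<0.$$
The interior vertices in $S$ satisfy $\deg v\le3(\deg v-2)$. The $n$ boundary vertices satisfy $\deg v\le3(\deg v-2)+6$. Hence $\sum_{v\in S}\deg v\le6n$.

No corner of a face lies between two vertical edges. So the valence of $v$ in the whole 1-skeleton is at most $2\deg v$ if $v$ is interior, and at most $2\deg v+1$ otherwise. The vertices of $S$ therefore have total valence at most $13n$, and all other vertices have valence at most 4. Counting outward from $S$ gives at most
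$$13n(1+3+\dots+3^R)\le13\cdot4^Rn$$
edges.

**Step 2. Every fold is within bounded distance of $S$.**

Let $K$ be the number of edges of the forest $Q_L$, and let $\rho$ be the largest perimeter of a 2-cell of $M_f$. Put $R=K+2+L\rho$.

Suppose a fold $\varepsilon$ is at distance more than $R$ from $S$. Every non-regular point of $H$ is within distance 1 of $S$. So all points of $H$ within distance $K+1+L\rho$ of $\varepsilon$ are regular. In particular, $\varepsilon$ extends to a reduced path $p$ of length $K+1$ in $H$ that consists of regular points.

By (d), the path $p$ has two lifts. Since $\varepsilon$ is a fold, both are lifts through $u$. Thus
$$p=u\gamma_1=u\delta_1,$$
where $\gamma_1,\delta_1$ are paths in $B$ that differ at every parameter value. By (a), $\ell p=\ell u\gamma_1$ is a reduced path in $\Gamma$.

Now descend on both sides of $p$. The path $b\gamma_1$ lies within distance $\rho$ of $p$, so it consists of regular points. One of its two lifts is $\gamma_1$, through $b$. By (b), the other is a lift through $u$, say $b\gamma_1=u\gamma_2$. Each repetition of this step moves at most $\rho$ further from $p$. We therefore obtain paths $\gamma_1,\dots,\gamma_L$ with $b\gamma_i=u\gamma_{i+1}$, and likewise $\delta_1,\dots,\delta_L$.

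Put $\alpha=\ell b\gamma_L$ and $\beta=\ell b\delta_L$. The identity $\ell u=f\ell b$ gives the following equalities of parametrized paths:
$$f^{L-1}\alpha=\ell b\gamma_1,\qquad f^{L-1}\beta=\ell b\delta_1,\qquad f^L\alpha=\ell p=f^L\beta.$$
So $(\alpha,\beta)$ is a path in $\Gamma_L$. By (c) it is not contained in $\Gamma_{L-1}$. Since $Q_L$ is a union of components of $\Gamma_L$, the whole path lies in $Q_L$.

This path is a lift of $\ell p$ under $\Gamma_L\to\Gamma$, so it is a reduced edge path of length $K+1$. A forest with $K$ edges has no such path. Hence every fold is within distance $R$ of $S$.

By Step 1, the number $\Phi$ of folds satisfies $\Phi\le13\cdot4^Rn$.

**Step 3. The boundary and the folds bound the area.**

Take $N$ from Lemma 1. Give each edge $e$ of $\Gamma$ the weight
$$w(e)=|e|+|fe|+\dots+|f^{N-1}e|,$$
and let $W$ be the largest weight. Give each edge of $H$ the weight of its image. Extending $w$ additively to paths, we have
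$$|f^N\sigma|-|\sigma|=w(f\sigma)-w(\sigma).$$
Sum this identity over the components of $B$, where $\sigma$ is the path traced by $\ell b$ on the component.

These paths are reduced by (a), and their lengths add up to $A$. All but at most $n/2$ of them are closed. By Lemma 1, the sum of the left sides is at least $A-mn$.

The sum of the right sides is the total weight of the tops of the faces minus the total weight of their bottoms. An interior edge of $H$ that is not a fold contributes zero. A fold contributes at most $2W$, and a boundary edge at most $W$. Therefore
$$A\le mn+W(n+2\Phi)\le\bigl(m+W+26\cdot4^RW\bigr)\,n.$$
The constants $m$, $W$ and $R$ do not depend on $D$. ∎

## 4. Proof of the theorem

Write $BS(1,d)=\langle a,y\mid y^{-1}ay=a^d\rangle$.

**(1)⇒(2).** In $BS(1,1)=\mathbb Z^2$, the subgroup $\langle a\rangle$ has infinite index in its centralizer. For $d\ge2$ it is distorted, since $a^{d^j}=y^{-j}ay^j$. Neither can happen inside a word-hyperbolic group.

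**(2)⇒(3).** The immersion $f$ induces an injective endomorphism $\phi$ of $F=\pi_1(\Gamma)$. So $F$ embeds in the HNN extension
$$G=\langle F,t\mid t^{-1}xt=\phi(x)\ \text{ for } x\in F\rangle.$$
An invariant loop gives $g,x\in F$ and $k,d\ge1$ with $g\ne1$ and $\phi^k(g)=xg^dx^{-1}$. Put $s=t^kx$. Then $s^{-1}gs=g^d$, so $a\mapsto g$, $y\mapsto s$ defines a homomorphism $BS(1,d)\to G$.

Every element of $BS(1,d)$ has the form $y^pa^qy^{-r}$. If $s^pg^qs^{-r}=1$, the exponent sum of $t$ gives $p=r$. Then $g^q=1$, so $q=0$. The homomorphism is therefore injective, contradicting (2).

**(3)⇒(4).** Let $\sigma$ be a reduced closed path. Lemma 1, applied to $f^N\sigma$, gives $2|f^N\sigma|\le|f^{2N}\sigma|$. So $f$ is hyperbolic. By Lemma 2, some $Q_L$ is a forest.

**(4)⇒(1).** This follows from Proposition 3. ∎
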